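\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\ext}[3]{\widehat{\PG}(#1,#2;#3)}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}

\begin{document}
\sloppy
\title[Dense matroids: an elementary proof]{Matroids denser than a projective geometry: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that a simple matroid of large rank with more elements than the projective geometry over $\GF(q)$ of the same rank has, as a minor, a long line, a large projective geometry over a bigger field, or one of two extensions of a large projective geometry over $\GF(q)$. The earlier arguments depend on the Geelen--Kabell theorem on projective geometries in dense matroids, and the shortest of them also on a density Hales--Jewett theorem. We give a short proof that assumes neither. Beyond basic matroid theory, it uses only the classical axiomatic characterisation of projective geometries.
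\end{abstract}
\maketitle

\section{Introduction}

For $2 \le j \le n$, let $\ext{n-1}{q}{j}$ be the \emph{principal extension} of a rank-$j$ flat $F$ of $\PG(n-1,q)$: one element is added, and it is spanned by exactly those flats that contain $F$. We give an elementary proof of the following theorem of Nelson.

\begin{theorem}\label{main}
For every prime power $q$ and all integers $\ell,n \ge 2$, there is an integer $r_0$ such that each simple matroid $M$ with $r(M) \ge r_0$ and $|M| > \frac{q^{r(M)}-1}{q-1}$ has one of the following as a minor: $U_{2,\ell+2}$, $\ext{n-1}{q}{2}$, $\ext{n-1}{q}{n}$, or $\PG(n-1,q')$ with $q' > q$.
\end{theorem}

The theorem originates in [\ref{thesis}]. It is noted in [\ref{source}] that it can be extracted from the arguments of [\ref{line}], which rest on a theorem of Geelen and Kabell [\ref{gk}]. The proof given in [\ref{source}] invokes the matroidal density Hales--Jewett theorem [\ref{dhj}]. That result in turn uses the Geelen--Kabell theorem, a geometric form of the density theorem of Furstenberg and Katznelson [\ref{fk}], and structural lemmas from further papers.

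We assume none of these results. Our main contribution is a short direct proof of the next statement, which is a weak form of the Geelen--Kabell theorem and is enough for Theorem~\ref{main}. Here $\elem(M)$ is the number of points of $M$, and $\cU(\ell)$ consists of the matroids without a $U_{2,\ell+2}$-minor.

\begin{theorem}\label{pg}
Let $\ell,k \ge 2$ and $n \ge 3$ be integers, and let $\gamma > k-1$ be real. There is a real number $\alpha$ such that each $M \in \cU(\ell)$ with $\elem(M) \ge \alpha\gamma^{r(M)}$ has a $\PG(n-1,q')$-minor for some prime power $q' \ge k$.
\end{theorem}

Call a matroid \emph{$k$-rich} if each of its lines has at least $k+1$ points. The proof has two steps. First, a dense matroid has a $k$-rich minor of any prescribed rank (Lemma~\ref{rich}). The reason is that a minor with a short line can be given an extra point by one more contraction, and this can happen only boundedly often. Second, a $k$-rich matroid with no large projective geometry minor is exponentially denser than $k^{r}$ (Lemma~\ref{count}), so we can start again with $k+1$ in place of $k$.

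Several ingredients come from earlier work, although we prove them all. Lemma~\ref{skew} is a variant of [\ref{line}, Lemma 2.3], which goes back to [\ref{gk}]. The long lines through a common element in Lemma~\ref{rich} form one layer of the `pyramids' of [\ref{gk}], and adding points to a flat by contraction is a familiar device in this area. The saving here is that we use one layer at a time and record nothing but a number of points. The induction in Lemma~\ref{count} resembles one of Nelson and Norin [\ref{nn}]. Lemma~\ref{extension} is essentially [\ref{source}, Lemma 2.5]. Our deduction of Theorem~\ref{main} from Theorem~\ref{pg} follows the outline of [\ref{line}, Section 3], with a connectivity reduction like that of [\ref{source}, Lemma 2.4].

\subsection*{Minor-closed classes}

Nelson [\ref{source}] applied Theorem~\ref{main} to find the maximum density, in large rank, of classes defined by excluding lines, spikes and swirls. Those deductions need no change. We repeat only the first, which now gives a self-contained proof of a conjecture of Kung that was settled in [\ref{line}].

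\begin{theorem}\label{lines}
Let $\ell \ge 2$ be an integer and let $q$ be the largest prime power with $q \le \ell$. Every $M \in \cU(\ell)$ of sufficiently large rank satisfies $\elem(M) \le \frac{q^{r(M)}-1}{q-1}$.
\end{theorem}

\section{Projective Geometries}

This section proves Theorem~\ref{pg}. Our terminology is that of Oxley [\ref{oxley}]. Sets $X$ and $C$ are \emph{skew} in $M$ if $r(X \cup C) = r(X)+r(C)$; if they are also disjoint, then $(M/C)|X = M|X$. In particular, contracting an element outside $\cl(X)$ leaves $M|X$ unchanged. The one result we quote is the finite case of the Veblen--Young theorem; see [\ref{oxley}, Theorem 6.1.1] or [\ref{line}, Lemma 4.1].

\begin{theorem}\label{vy}
Let $M$ be a simple $2$-rich matroid of rank $r \ge 4$ in which any two coplanar lines meet. Then $M \cong \PG(r-1,q)$ for some prime power $q$.
\end{theorem}

For a nonloop $e$, the points of $M/e$ correspond to the lines of $M$ through $e$. If each of these lines has at most $k+1$ points, then
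\begin{equation}\label{step}
\elem(M) \le 1 + k\,\elem(M/e).
\end{equation}
Taking $k = \ell$ and using induction on the rank gives a weak form of Kung's bound [\ref{kung}]:
\begin{equation}\label{bound}
\elem(M) < \ell^{r(M)} \quad \text{for all } M \in \cU(\ell).
\end{equation}

Given an integer $\ell \ge 2$ and a real number $\gamma > 1$, define the \emph{density} $d(M)$ of a matroid $M$, and a constant $c \in (0,1)$, by
\[ d(M) = \gamma^{-r(M)}\elem(M), \qquad c = (1-\gamma^{-1})\ell^{-3}. \]
By (\ref{bound}), a matroid in $\cU(\ell)$ with density at least $\ell^n$ has rank greater than $n$. We first show that a dense set can be made skew to a point or a line at small cost.

\begin{lemma}\label{skew}
Let $M \in \cU(\ell)$, and let $X,Z \subseteq E(M)$ satisfy $d(M|X) \ge \ell^2$ and $r(Z) \le 2$. Then some $Y \subseteq X$ is skew to $Z$ and satisfies $d(M|Y) \ge c\,d(M|X)$.
\end{lemma}
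\begin{proof}
Passing to a subset of $X$, we may assume that $M|X$ is simple and has no restriction of larger density. Let $I$ be a basis of $Z$. Since $r(X) > 2$, we can extend $I$ to a basis $I \cup J \cup \{x\}$ of $X \cup Z$, where $J \subseteq X - I$ and $x \in X - (I \cup J)$. Let $H = \cl(I \cup J)$. As $x \notin H$, we have $r(X \cap H) < r(X)$, and so $|X \cap H| \le \gamma^{-1}|X|$ by our assumption on $X$.

The elements of $X - H$ are nonloops of $(M|(X \cup Z))/J$. This matroid has rank at most $3$, and hence fewer than $\ell^3$ points. One of these points therefore contains a set $Y \subseteq X - H$ with $|Y| \ge c|X|$. Since $r(Y) \le r(X)$, we have $d(M|Y) \ge c\,d(M|X)$. Finally, for $y \in Y$, the set $J \cup \{y\}$ spans $Y$ and the set $I \cup J \cup \{y\}$ is independent. Thus $Y$ is skew to $Z$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{rich}
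Let $k,n \ge 2$ be integers, and suppose that $\gamma > k-1$. There is a real number $\alpha$ such that each $M \in \cU(\ell)$ with $d(M) \ge \alpha$ has a $k$-rich minor of rank $n$.
\end{lemma}
\begin{proof}
Let $\delta = 1 - (k-1)/\gamma$, so $0 < \delta < 1$. We prove the following by induction on $t \ge 0$:
\begin{quote}
each $M \in \cU(\ell)$ with $d(M) \ge \ell^n(\delta c)^{-t}$ has a simple rank-$n$ minor that is $k$-rich or has at least $t$ elements.
\end{quote}
By (\ref{bound}), the case $t = \ell^n$ gives the lemma. The case $t = 0$ holds because $r(M) > n$.

Let $t > 0$. Passing to a minor, we may assume that $M$ is simple and has no minor of larger density. Choose $e \in E(M)$; then $\elem(M/e) \le \gamma^{-1}|M|$. Let $X$ consist of $e$ together with all elements of lines through $e$ that have at least $k+1$ points. Each line through $e$ has at most $k-1$ elements outside $X$, so
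\[ |X| \ge |M| - (k-1)\elem(M/e) \ge \delta|M|. \]
Hence $d(M|X) \ge \delta\, d(M) \ge \ell^2$. Lemma~\ref{skew} gives a set $Y \subseteq X$ with $e \notin \cl_M(Y)$ and $d(M|Y) \ge \ell^n(\delta c)^{-(t-1)}$. By induction, there are disjoint sets $C,Z \subseteq Y$ such that $N = (M/C)|Z$ is simple, has rank $n$, and is $k$-rich or has at least $t-1$ elements. We may assume that $N$ is not $k$-rich. So $|Z| \ge t-1$, and some two elements $a,b \in Z$ span a line of $N$ with at most $k$ points.

Since $a,b \in X - \{e\}$, the lines $L_a = \cl_M(\{e,a\})$ and $L_b = \cl_M(\{e,b\})$ each have at least $k+1 \ge 3$ points. Choose $x \in L_b - \{e,b\}$. As $\{x,b\}$ spans $e$, we have $x \notin \cl_M(Y)$. Therefore $N$ is a restriction of $M' = M/(C \cup \{x\})$.

In $M'$ the elements $e$ and $b$ are parallel, so $\{e,a\}$ is independent and spans the line $\cl_{M'}(\{a,b\})$. Thus $L_a$ is skew to $C \cup \{x\}$ in $M$, and its points remain distinct in $M'$. It follows that $\cl_{M'}(\{a,b\})$ has at least $k+1$ points, of which at most $k$ meet $Z$. So the rank-$n$ flat $\cl_{M'}(Z)$ has at least $|Z|+1 \ge t$ points, and its simplification is the required minor.
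\end{proof}

A count now shows that rich matroids either contain a projective geometry or are very dense.

\begin{lemma}\label{count}
Let $k \ge 2$ and $n \ge 3$ be integers. If $M$ is a $k$-rich matroid of rank $r \ge 1$ with no $\PG(n-1,q')$-minor for any $q' \ge k$, then $\elem(M) \ge (k^3+2)^{(r-n)/3}$.
\end{lemma}
\begin{proof}
We use induction on $r$. The bound is trivial for $r \le n$, so assume that $r > n$ and that $M$ is simple. If $M \cong \PG(r-1,q')$, then $q' \ge k$, contrary to hypothesis. By Theorem~\ref{vy}, some plane $P$ of $M$ therefore contains disjoint lines $L$ and $L'$. An element of $L'$ lies on at least $k+2$ lines of $P$, namely $L'$ and one line through each element of $L$. Hence $|P| \ge 1 + k(k+2) = (k+1)^2$.

Let $y \in E(M) - P$. The lines joining $y$ to the elements of $P$ are distinct, and each has at least $k-1$ elements outside $P \cup \{y\}$. The parallel class of $y$ in $M/P$ thus has size at least
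\[ 1 + (k-1)(k+1)^2 = k^3+k^2-k \ge k^3+2. \]
So $\elem(M) \ge (k^3+2)\,\elem(M/P)$. Moreover, $M/P$ is $k$-rich, since two elements that span a line of $M/P$ span a line of $M$ that is skew to $P$. As $r(M/P) = r-3 \ge 1$, the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pg}]
Fix $\ell$ and $n$. We use downward induction on $k$, treating all $\gamma > k-1$ at once. If $k > \ell$, then $\gamma > \ell$, and by (\ref{bound}) the theorem holds vacuously with $\alpha = 1$.

Suppose that $k \le \ell$. Let $\gamma' = (k^3+1)^{1/3} > k$, and let $\alpha'$ be the constant given by the inductive hypothesis for $k+1$ and $\gamma'$. Choose an integer $s \ge n$ with $(k^3+2)^{(s-n)/3} \ge \alpha'(\gamma')^s$. By Lemma~\ref{rich}, there exists $\alpha$ such that each $M \in \cU(\ell)$ with $\elem(M) \ge \alpha\gamma^{r(M)}$ has a $k$-rich minor $N$ of rank $s$. By Lemma~\ref{count}, either $N$ has the required minor or $\elem(N) \ge \alpha'(\gamma')^{r(N)}$. In the second case, $N$ has a $\PG(n-1,q')$-minor with $q' \ge k+1$, by the choice of $\alpha'$.
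\end{proof}

\section{The Main Result}

Fix a prime power $q$ and write $\theta(r) = \frac{q^r-1}{q-1}$, so that $\theta(r) = 1 + q\,\theta(r-1)$. As in [\ref{source}], call $M$ \emph{$q$-dense} if $\elem(M) > \theta(r(M))$. The two extensions in Theorem~\ref{main} arise as follows.

\begin{lemma}\label{extension}
Let $n \ge 2$ be an integer. If $M$ is a $q$-dense matroid of rank $r \ge 2n$ with a restriction $R \cong \PG(r-1,q)$, then $M$ has $\ext{n-1}{q}{2}$ or $\ext{n-1}{q}{n}$ as a minor.
\end{lemma}
\begin{proof}
Let $z$ be an element of a point of $M$ that is disjoint from $E(R)$. If flats $F_1,F_2$ of $R$ both span $z$, then submodularity in $M$ and modularity in $R$ give
\[ r((F_1 \cap F_2) \cup \{z\}) \le r(F_1)+r(F_2)-r(F_1 \cup F_2) = r(F_1 \cap F_2), \]
so $F_1 \cap F_2$ spans $z$. Since $E(R)$ spans $z$, there is thus a flat $F$ of $R$ such that the flats of $R$ spanning $z$ are exactly those containing $F$. By the choice of $z$, its rank $f$ is at least $2$.

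Let $j = n$ if $f \ge n$, and let $j = 2$ otherwise. In both cases $f \le f-j+n \le r$, so $R$ has flats $I \subseteq F \subseteq G$ with $r(I) = f-j$ and $r(G) = f-j+n$. The matroid $(R|G)/I$ simplifies to $\PG(n-1,q)$. Its flats that span $z$ in $M/I$ are exactly those containing the rank-$j$ flat $F - I$. Hence $(M|(G \cup \{z\}))/I$ simplifies to $\ext{n-1}{q}{j}$.
\end{proof}

We can now prove Theorem~\ref{main}, in the following equivalent form.

\begin{theorem}\label{restated}
For all integers $\ell,n \ge 2$, there is an integer $r_0$ such that each $q$-dense matroid $M \in \cU(\ell)$ of rank at least $r_0$ has as a minor $\ext{n-1}{q}{2}$, $\ext{n-1}{q}{n}$, or $\PG(n-1,q')$ with $q' > q$.
\end{theorem}
\begin{proof}
Define $d$ and $c$ using $\gamma = q - \frac12$. For $j \ge 3$, let $\alpha(j)$ be the constant given by Theorem~\ref{pg} with $k = q$ and with $j$ in place of $n$. The function $g(r) = \gamma^{-r}\theta(r)$ is increasing and unbounded, and a matroid $N$ is $q$-dense exactly when $d(N) > g(r(N))$. Set $m = 2n+1$, and choose integers $s \ge m$ and $r_0$ with
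\[ g(s) \ge \max(\ell^2, \alpha(m)/c) \quad\text{and}\quad g(r_0) \ge \alpha(s). \]

Let $M \in \cU(\ell)$ be $q$-dense with $r(M) \ge r_0$. We may assume that $M$ has no $\PG(n-1,q')$-minor with $q' > q$. Then, for $j \ge m$, every minor of $M$ with density at least $\alpha(j)$ has a $\PG(j-1,q)$-minor. By Lemma~\ref{extension}, it suffices to find a $q$-dense minor of rank at least $m$ that is spanned by a projective geometry over $\GF(q)$.

Let $M_0$ be a simple restriction of $M$ with maximum density. Then $d(M_0) \ge d(M) > g(r(M))$, so $M_0$ is $q$-dense and $d(M_0) \ge \alpha(s)$. By maximality, a set of rank at most $r(M_0)-i$ in $M_0$ has at most $\gamma^{-i}|M_0|$ elements. Since $\gamma^{-1}+\gamma^{-3} \le \frac23 + \frac{8}{27} < 1$, the matroid $N = M_0$ has the following property:
\begin{equation}\label{round}
\text{if $E(N) = A \cup B$ and $r_N(A) \le r(N)-3$, then $B$ spans $N$.}
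\end{equation}
Every contraction of $M_0$ also satisfies (\ref{round}), as we see by adding the contracted set to both $A$ and $B$.

As $M_0$ has a $\PG(s-1,q)$-minor, there is an independent set $C$ such that $M_0/C$ has a spanning $\PG(s-1,q)$-restriction. If $M_0/C$ is $q$-dense, then we are done. Otherwise, contracting the elements of $C$ one at a time, we find a $q$-dense contraction $M_1$ of $M_0$, of rank greater than $s$, with a nonloop $e$ for which $M_1/e$ is not $q$-dense. Then
\[ \elem(M_1) > \theta(r(M_1)) = 1 + q\,\theta(r(M_1)-1) \ge 1 + q\,\elem(M_1/e), \]
so by (\ref{step}) there is a set $L$ with $M_1|L \cong U_{2,q+2}$.

Since $d(M_1) > g(s)$, Lemma~\ref{skew} gives a set $Y$ that is skew to $L$ in $M_1$ and satisfies $d(M_1|Y) \ge \alpha(m)$. Hence, for some $D \subseteq Y$, the matroid $M_1/D$ has a restriction $R \cong \PG(m-1,q)$. By skewness, it also has $M_1|L$ as a restriction. Starting from $M_1/D$, repeatedly contract an element spanned by neither $L$ nor $E(R)$, for as long as one exists. The resulting matroid $M_2$ still has both restrictions, and
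\[ E(M_2) = \cl_{M_2}(L) \cup \cl_{M_2}(E(R)). \]
As $r(M_2) \ge m \ge 5$, property (\ref{round}) shows that $R$ spans $M_2$. Finally, $M_2$ has a $U_{2,q+2}$-restriction and $R$ does not, so $M_2$ has more points than $R$. Thus $M_2$ is $q$-dense, as required.
\end{proof}

\section{Lines}

It remains to derive the corollary stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{lines}]
By Theorem~\ref{restated} with $n = 3$, it is enough to check that none of the minors listed there is in $\cU(\ell)$. Every prime power $q' > q$ is at least $\ell+1$, so the lines of $\PG(2,q')$ have at least $\ell+2$ points. Contracting the new element of $\ext{2}{q}{2}$ or $\ext{2}{q}{3}$ gives a line with $q^2+1$ or $q^2+q+1$ points respectively. Both numbers are at least $\ell+2$, since $q^2$ is a prime power larger than $q$.
\end{proof}

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
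{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{fk}
H. Furstenberg, Y. Katznelson,
A density version of the Hales--Jewett theorem,
J. Anal. Math. 57 (1991), 64--119.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{line}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
arXiv:1210.4522.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle, WA, 1991),
Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, 21--61.

\item\label{thesis}
P. Nelson,
Exponentially Dense Matroids,
Ph.D. thesis, University of Waterloo, 2011.

\item\label{source}
P. Nelson,
Matroids denser than a projective geometry,
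arXiv:1409.0779.

\item\label{nn}
P. Nelson, S. Norin,
The smallest matroids with no large independent flat,
Electron. J. Combin. 28 (2021).

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York, 2011.

\end{list}

\end{document}
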